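\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\p}[1]{\bigskip\noindent\emph{#1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\ad}{ad}

\title[Twisted rabbits of every degree, period and rotation number]{A solution to the Twisted Rabbit Problem for every degree, period and rotation number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Hubbard's twisted rabbit problem for the rabbit polynomials of every degree $d\geq 2$, every period $n\geq 3$ and every rotation number $q/n$. The answer is an explicit formula for an external angle of the resulting polynomial, read from a single digit of the $d^2$-adic expansion of the power of the twist. Earlier solutions cover period $3$, and rotation number $1/n$ in degrees $2$ and $3$. We also show that for every unicritical polynomial with periodic critical point, and every curve surrounding two post-critical points, the twisting problem is solved by a finite automaton that reads the $d$-adic digits of the power.
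\end{abstract}

\maketitle

\section{Introduction}

Consider an orientation-preserving branched cover $f:\C\to\C$ of degree $d\geq 2$ with a single critical point, and suppose that this point has period $n$. Label its orbit $p_1,\dots,p_n$, so that $p_1$ is the critical value, $f(p_i)=p_{i+1}$, and $p_n$ is the critical point. Two such maps are \emph{(Thurston) equivalent}, written $f\simeq g$, if they are conjugate by an orientation-preserving homeomorphism up to isotopy relative to the critical orbit. By Thurston's theorem \cite{DH} and the Berstein--Levy theorem \cite[Chapter 10]{H}, the map $f$ is equivalent to a polynomial, which is unique up to affine conjugacy. These theorems do not say which polynomial it is.

Hubbard's \emph{twisted rabbit problem} asks for this polynomial when $f$ is the quadratic rabbit followed by the $m$th power of the Dehn twist about its two ears. Bartholdi--Nekrashevych \cite{BN} found the answer, and it has since been extended in two directions. Belk--Lanier--Margalit--Winarski \cite{BLMW} treated the quadratic rabbits with rotation number $1/n$, and Lanier--Winarski \cite{LW} treated the cubic ones. Mukundan--Winarski \cite{MW} treated period $3$ in every degree, and proposed studying the family of problems in which the degree and the period both vary. We solve all of the problems in that family, and we let the rotation number vary as well.

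\p{The twisted $q/n$-rabbit problem} Fix $d\geq 2$, $n\geq 3$, and a reduced fraction $\rho=q/n$ in $(0,1)$. The \emph{degree-$d$ rabbit with rotation number $\rho$} is the polynomial $R(z)=z^d+c$ whose Hubbard tree is a star with leaves $p_1,\dots,p_n$, and which advances each edge of the star by $q$ places counterclockwise. Let $x$ be the boundary of a regular neighborhood of the path from $p_1$ to $p_2$ in this tree, and let $D_x$ be the left-handed Dehn twist about $x$. The problem is to identify $D_x^mR$ for every $m\in\Z$. When $n=3$ we take $\rho=1/3$; the corabbit $\overline R$, with $\rho=2/3$, is its mirror image.

\p{The polynomials} We name polynomials by external angles. If $\xi\in\R/\Z$ has exact period $n$ under multiplication by $d$, then the parameter ray of angle $\xi$ for the family $z^d+c$ lands on the boundary of a unique hyperbolic component of period $n$ \cite{EMS}. Let $P_\xi$ be the polynomial at the center of that component. Put
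\[
\epsilon_i=\lfloor (i+1)\rho\rfloor-\lfloor i\rho\rfloor\in\{0,1\},\qquad \theta=\sum_{i\geq 1}\epsilon_i\,d^{-i}.
\]
Then we may take $R=P_\theta$ (see Section~\ref{sec:rabbits}).

Every integer has a $d^2$-adic expansion, whose digits are eventually $0$ if it is non-negative and eventually $d^2-1$ if it is negative. Write a digit as $a+db$ with $a,b\in\{0,\dots,d-1\}$. Call it \emph{idle} if $a=b=0$, or if $n=3$ and $a=b$. For a digit that is not idle, let $b'$ be the largest integer such that $b'\equiv b\pmod d$ and $b'\leq a-\lfloor 3\rho\rfloor$, and define
\[
\theta_{a,b}=\begin{cases}
\displaystyle \theta-\frac{a\,d^{n-1}+(b'+1)d-1}{d^n-1}&\text{if }a\neq 0,\\[3mm]
\displaystyle d\,\theta-\frac{(b-1)d+1}{d^n-1}&\text{if }a=0.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $R$ be the degree-$d$ rabbit with rotation number $q/n$, and let $m\in\Z$. If every $d^2$-adic digit of $m$ is idle (for $n\geq 4$ this means that $m=0$), then
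\[
D_x^mR\simeq\begin{cases}R&\text{if }m\geq 0,\\ \overline R&\text{if }m<0.\end{cases}
\]
Otherwise, let $a+db$ be the right-most digit of $m$ that is not idle. Then $\theta_{a,b}$ has exact period $n$, and
\[
D_x^mR\simeq P_{\theta_{a,b}}.
\]
\end{theorem}

In period $3$, the maps $D_x^mR$ fall into $d+1$ classes and the rabbit recurs infinitely often \cite{MW}. The longer periods all follow a different pattern.

\begin{corollary}\label{cor:count}
Let $n\geq 4$. For every degree $d$ and rotation number $q/n$, the maps $D_x^mR$ fall into exactly $d^2$ equivalence classes. The class of $R$ occurs only for $m=0$. Each of the other classes occurs for a set of integers of density $1/(d^2-1)$.
\end{corollary}

The same method shows that answers in terms of digits are not special to rabbits. Call a function on $\Z$ \emph{$d$-automatic} if it is computed by a finite automaton that reads the $d$-adic digits of $m$ from the right, up to the repeating tail, and then reads the sign of $m$.

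\begin{theorem}\label{thm:auto}
Let $f$ be any unicritical branched cover of degree $d$ whose critical point has period $n\geq 3$. Let $c$ be any simple closed curve that surrounds exactly two post-critical points. Then the equivalence class of $D_c^mf$ is a $d$-automatic function of $m$.
\end{theorem}

\p{Example} For $d=2$ and $\rho=1/4$, the digits $1,2,3$ give the angles $8/15$, $3/15$, $6/15$. These belong to the period $4$ airplane, the Kokopelli, and the basilica tuned with itself. For $d=2$ and $\rho=2/5$, they give $24/31$, $19/31$, $26/31$. Table~\ref{tab} lists the answers for two cubic rabbits. For instance, $-18$ has $9$-adic expansion $\dots8870$, so for $d=3$ and $\rho=2/5$ we have $D_x^{-18}R\simeq P_{192/242}$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c||c|c|c|c|c|c|c|c|}
\hline
$\rho$ & $242\,\theta$ & 1&2&3&4&5&6&7&8\\ \hline\hline
$1/5$ & 3 & 162&81&8&159&78&5&165&75\\
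$2/5$ & 30 & 189&108&89&195&105&86&192&111\\ \hline
\end{tabular}
\medskip
\caption{The numbers $242\,\theta_{a,b}$ modulo $242$ for $d=3$ and $n=5$, listed by the digit $a+3b$.}
\label{tab}
\end{table}

\p{Methods} As in \cite{BN,BLMW,LW,MW}, the proof consists of reduction formulae, obtained by lifting, and base cases. The last three of those papers identify a base case by finding its Hubbard tree. We use the spiders of Hubbard--Schleicher \cite{HS} instead, and we allow their angles to be non-periodic. In Section~\ref{sec:reduction} we show that twisting such a spider map typically amounts to changing its angle, and that the class of a spider map can change only at an angle of period less than $n$. The base cases then become inequalities between real numbers. We prove these in Section~\ref{sec:base}, using the classical facts that the word $\epsilon_1\cdots\epsilon_{n-2}$ is balanced and is a palindrome.

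\p{Other twisted rabbit problems} The case $n=3$ of Theorem~\ref{thm:main} is the main theorem of \cite{MW}. We quote two lemmas of that paper to handle the non-zero idle digits, which exist only when $n=3$. The cases $\rho=1/n$ with $d=2$ and $d=3$ are \cite[Theorem 5.3]{BLMW} and \cite[Theorem 1.2]{LW}, where the answers are given by Hubbard trees. Apart from these cases and their mirror images, Theorem~\ref{thm:main} is, to our knowledge, new. Any single twisted polynomial can be recognized by the algorithms of Nekrashevych \cite{N}, Bartholdi--Dudko \cite{BD}, or \cite{BLMW}; our lifting procedure is close in spirit to the combinatorial spider algorithm of \cite{N}. Hlushchanka--Prochorov \cite{HP} study twisting problems for a different class of maps, the critically fixed ones.

\section{Spiders and degree-\textit{d} rabbits}

\subsection{Spider maps} Write $e(t)=e^{2\pi it}$ and $Z(z)=z^d$. An \emph{arrangement} is a tuple $\bt=(t_1,\dots,t_n)$ of distinct angles in $\R/\Z$. It places the marked point $p_i$ at $e(t_i)$.

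A motion of the marked points in $\C$, without collisions, extends to an isotopy of $\C$. Up to isotopy relative to the marked points, the final homeomorphism depends only on the homotopy class of the motion. We identify the motion with this homeomorphism, and all equalities of maps below hold up to such isotopies. Let $\pi_t$ be the motion that pushes a marked point from $0$ to $e(t)$ along the radius. We take $\pi_t$ to be supported in an arbitrarily thin neighborhood of that radius, and to displace each point by a non-negative multiple of $e(t)$.

If $\bu$ and $\bt$ are arrangements with $du_i=t_{i+1}$ for $1\leq i<n$, we define
\[
Q_{\bu,\bt}=\pi_{t_1}\,Z\,\pi_{u_n}^{-1}.
\]
This branched cover takes $e(u_i)$ to $e(t_{i+1})$ for $i<n$, and it takes its critical point $e(u_n)$ to $e(t_1)$. We call it \emph{exact} if also $du_n=t_1$.

Call an angle $t$ \emph{admissible} if $\bt=(t,dt,\dots,d^{n-1}t)$ is an arrangement. Irrational angles and angles of exact period $n$ are admissible, and only finitely many angles are not. The \emph{spider map} of an admissible angle is $f_t=Q_{\bt,\bt}$. Its critical point has period $n$, whether or not $t$ is periodic. For a spider map, $x$ denotes the curve surrounding the chord from $p_1$ to $p_2$. As $t$ varies in an interval of admissible angles, the marked points slide along the circle without colliding, so the class of $D_x^mf_t$ does not change.

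\p{Addresses} Let $\sigma$ be a real number. The $d$ radii that $Z$ maps to the radius of angle $\sigma$ cut the unit disk into $d$ sectors. If $dy\not\equiv\sigma\pmod 1$, the sector containing $e(y)$ is recorded by the \emph{$\sigma$-address}
\[
\ad_\sigma(y)=\lfloor dy-\sigma\rfloor\in\Z/d\Z .
\]
If $\xi$ has exact period $n$, its \emph{kneading sequence} is $\kappa_i=\ad_\xi(d^{i-1}\xi)$ for $1\leq i\leq n-1$. Changing the real representative of $\xi$ adds a constant to this sequence. We use the following known facts \cite{HS,P1,EMS}; see also \cite{M} for spider maps of degree $d$. The description of $f_\xi$ by two radial pushes appears in \cite[Appendix A]{J}.

\begin{theorem}\label{thm:spider}
Let $\xi$ have exact period $n$.
\begin{enumerate}
\item There is an equivalence $f_\xi\simeq P_\xi$ under which the Hubbard tree of $P_\xi$ corresponds to a tree in the closed unit disk.
\item For $i,j<n$, the counterclockwise angle at the critical point, from the branch of the Hubbard tree containing $p_i$ to the branch containing $p_j$, is $2\pi(\kappa_j-\kappa_i)/d$. In particular, the differences $\kappa_j-\kappa_i$ depend only on the equivalence class of $P_\xi$.
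\end{enumerate}
\end{theorem}

We recall the reason. The dynamic ray of $P_\xi$ at angle $d^{i-1}\xi$ supports the Fatou component of $p_i$. Extend it to $p_i$ by an internal ray and push it slightly to the supporting side. This gives $n$ disjoint legs that meet the Hubbard tree only at their feet and are permuted up to isotopy. The equivalence matches them with the radial legs $\{re(d^{i-1}\xi):r\geq 1\}$, which are permuted by $f_\xi$. Each sector cut out by the preimages of the first leg contains one lift of the tree, which gives (2).

\subsection{The rabbits}\label{sec:rabbits} The orbit of $\theta$ is a rotation cycle \cite{G,BS}, and we need a description of its gaps. For real $y$, put
\[
\Theta(y)=(d-1)\sum_{j\geq 0}\lfloor y+j\rho\rfloor\, d^{-j-1}.
\]
This is a non-decreasing, right-continuous step function that jumps exactly at the multiples of $1/n$. It satisfies
\[
\Theta(y+1)=\Theta(y)+1,\qquad\text{and}\qquad d\,\Theta(y)=\Theta(y+\rho)\ \text{ for }0\leq y<1 .
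\]
For $1\leq i\leq n$, let $G_i\subset\R$ be the open interval that $\Theta$ jumps over at the fractional part $\{i\rho\}$. Let $S$ be the closed interval between $G_n$ and $G_n+1$.

\begin{lemma}\label{lem:gaps}
The intervals $G_i$ have the following properties.
\begin{enumerate}
\item They are disjoint modulo $1$ and are ordered in the same way as the numbers $\{i\rho\}$. For $i<n$ we have $G_i\subset S$.
\item For $i<n$ we have $dG_i=G_{i+1}+\epsilon_i$. The right endpoint of $G_1$ is $\theta$.
\item For $t\in G_1$, every point of $S$ has $t$-address $0$.
\item For $1\leq a\leq d-1$ we have $S-a/d\subset G_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity of $\Theta$ gives (1). The identity $\{i\rho\}+\rho=\{(i+1)\rho\}+\epsilon_i$ gives the first part of (2). It also gives $d\,\Theta(\{i\rho\})=\Theta(\{(i+1)\rho\})+\epsilon_i$ for all $i\geq1$, so $\Theta(\rho)=\theta$. Next, $dS$ is the closed interval between $G_1$ and $G_1+1$. This proves (3). It also shows that $S$ has length less than $1/d$, which proves (4).
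\end{proof}

Since $dS\subset[\theta,\theta+1)$, the kneading sequence of $\theta$ is constant. By Theorem~\ref{thm:spider}, the critical point of $P_\theta$ is a leaf of its Hubbard tree. So $P_\theta$ is a homeomorphism of this tree and every $p_i$ is a leaf. An edge between two Julia vertices cannot be periodic \cite{P2}, so the tree is a star. Its leaves are in the cyclic order of the angles $i\rho$, and thus $P_\theta$ is the rabbit $R$. In the unit disk this star is isotopic to a union of radii, so our two definitions of $x$ agree. Every angle of $G_1$ is admissible by Lemma~\ref{lem:gaps}, and therefore
\begin{equation}\label{eq:perturb}
D_x^mR\simeq D_x^mf_\theta\simeq D_x^mf_t\qquad\text{for all }t\in G_1 .
\end{equation}
We also record that $\epsilon_{n-2}=\epsilon_1$, $\epsilon_{n-1}=1$ and $\epsilon_n=0$.

\section{Reduction Formulae}\label{sec:reduction}

In this section we describe how motions of one or two marked points lift. We then deduce the two main tools, Lemmas~\ref{lem:reduction} and~\ref{lem:slide}, which apply to all spider maps.

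\p{Moves} Let $X$ consist of one or two indices. A \emph{move of $X$} is a motion from one arrangement to another in which the points indexed by $X$ travel in the closed unit disk and the other points stay fixed. The closed disk minus the fixed marked points is convex. Hence a one-point move is determined by its endpoints. A move of $\{i,j\}$ is determined by its endpoints and by the total change in the argument of $p_j-p_i$. Two such moves with the same endpoints differ by a power of the \emph{chord twist}, the Dehn twist about the curve surrounding the chord from $p_i$ to $p_j$.

Given the endpoints, let $M_{i,j}(\omega)$ be the following move. First $p_i$ goes radially to $0$. Then $p_j$ travels $\omega\in\R$ turns counterclockwise about $0$. Finally $p_i$ goes radially to its new position. The left-handed chord twist is $M_{i,j}(-1)$, with both points returning to where they started.

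Let $y_i,y_j$ be real representatives of the initial angles of $p_i,p_j$, and let $y_i',y_j'$ represent the final angles. If $y_j-y_i$ and $y_j'-y_i'$ lie in $(0,1)$, then
\begin{equation}\label{eq:exchange}
M_{i,j}(y_j'-y_j)=M_{j,i}(y_i'-y_i).
\end{equation}
Indeed, measured in turns, the argument of $p_j-p_i$ starts at $(y_i+y_j)/2+1/4$. It stays within $1/4$ of $y_j$ while $p_i$ moves along its radius, and it stays within $1/4$ of $y_i+1/2$ while $p_j$ moves along its radius. The same holds at the other end of the move. So both moves finish with argument $(y_i'+y_j')/2+1/4$.

\p{Lifting} Indices are taken modulo $n$ in the next lemma.

\begin{lemma}\label{lem:lift}
Let $h$ be a move of $X$ from $\bt$ to $\bt'$. Suppose that $1\in X$ or that $Q_{\bu,\bt}$ is exact. Then
\[
h\,Q_{\bu,\bt}=Q_{\bu',\bt'}\,h'
\]
for a move $h'$ of $X-1$ from $\bu$ to an arrangement $\bu'$, with the following properties.
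\begin{enumerate}
\item If $1\in X$, we may choose $u_n'$ to be any angle distinct from $u_1',\dots,u_{n-1}'$. If $h=M_{1,j}(\omega)$, then $h'=M_{n,j-1}(\omega/d)$.
\item If $1\notin X$, then $Q_{\bu',\bt'}$ is exact and each point moved by $h'$ keeps its $t_1$-address. If there are two such points and their addresses differ, then $h'$ is the composition of their one-point moves. If their addresses agree, then changing $h$ by a chord twist changes $h'$ by a chord twist.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $1\in X$. Then $h=\pi_{t_1'}\,g\,\pi_{t_1}^{-1}$, where $g$ is trivial or moves one point $p_j$ through some number $\omega$ of turns about $0$. An isotopy that fixes $0$ lifts under $Z$. So $gZ=Z\tilde g$, where $\tilde g$ is trivial or moves $p_{j-1}$ through $\omega/d$ turns. Thus $hQ_{\bu,\bt}=\pi_{t_1'}Z\tilde g\,\pi_{u_n}^{-1}$, and we take $h'=\pi_{u_n'}\,\tilde g\,\pi_{u_n}^{-1}$.

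Suppose that $1\notin X$. After a homotopy, the moving points avoid the closed radius of angle $t_1$, so $h$ commutes with $\pi_{t_1}$. Let $h'$ be its lift under $Z$. Each point moved by $h'$ stays in its own sector. By exactness the radius of angle $u_n$ is a boundary between sectors, so $h'$ commutes with $\pi_{u_n}$. This proves the formula. Points in different sectors can be moved one after the other. For points in the same sector, the last claim holds because $Z$ maps the sector homeomorphically onto the slit disk.
\end{proof}

When $\bt'=\bu$, conjugating by $h'$ gives $hQ_{\bu,\bt}\simeq h'Q_{\bu',\bu}$. This is the lifting step of Bartholdi--Nekrashevych \cite{BN}. Its first consequence is familiar from \cite{BN,BLMW,LW,MW}.

\begin{lemma}\label{lem:zero}
For all $k\in\Z$ we have $D_x^{d^2k}R\simeq D_x^kR$.
\end{lemma}

\begin{proof}
Let $D_i$ be the chord twist of $p_i$ and $p_{i+1}$, so that $D_1=D_x$. The map $f_\theta$ is exact, and $p_1,\dots,p_{n-1}$ have the same address. By Lemma~\ref{lem:lift}, the successive lifts of $D_1^{d^2k}$ under $f_\theta$ are $D_n^{dk},D_{n-1}^k,D_{n-2}^k,\dots,D_1^k$.
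\end{proof}

\p{Changing the angle} We will pass from an angle $\sigma$ to an angle $\eta$ one marked point at a time. Suppose that the $2n$ angles $\sigma_i=d^{i-1}\sigma$ and $\eta_i=d^{i-1}\eta$, for $1\leq i\leq n$, are distinct. Put
\[
\bt^j=(\sigma_1,\dots,\sigma_{j-1},\eta_j,\dots,\eta_n)\qquad(1\leq j\leq n+1),
\]
and let $Q_j=Q_{\bt^j,\bt^{j+1}}=\pi_\sigma Z\pi_{\eta_n}^{-1}$ for $1\leq j\leq n$. The one-point move from $\bt^2$ to $\bt^1$ is $\pi_\eta\pi_\sigma^{-1}$, and
\begin{equation}\label{eq:last}
\pi_\eta\pi_\sigma^{-1}\,Q_1=f_\eta .
\end{equation}
The angle $\eta$ in the next lemma is obtained by pulling back along an itinerary, much as in the algorithm for conjugate angles in \cite{BKS}.

\begin{lemma}\label{lem:reduction}
Let $t$ be an irrational real number, let $m=a+db$ with $a,b\in\Z$, and put $\sigma=t-a/d$. Define elements of $\Z/d\Z$ by
\[
k_i=\ad_\sigma(d^{i-1}\sigma)\quad(1\leq i\leq n-2),\qquad k_{n-1}=\ad_t(d^{n-2}t)-b .
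\]
Let $\eta$ be an angle with $d^n\eta\equiv\sigma\pmod 1$ and $\ad_\sigma(d^{i-1}\eta)=k_i$ for $1\leq i\leq n-1$. If the $k_i$ are not all equal, then $D_x^mf_t\simeq f_\eta$.
\end{lemma}

\begin{proof}
The angles $\eta_1,\dots,\eta_n,\sigma_1,\dots,\sigma_n$ are consecutive points of an irrational orbit, so they are distinct. Every $Q_j$ is exact. The arrangement of $f_t$ is $\bt=(t,\sigma_2,\dots,\sigma_n)$.

Apply Lemma~\ref{lem:lift}(1) to $D_x^m=M_{1,2}(-m)$, choosing $\eta_n$ as the new angle of $p_n$. The lift takes $p_1$ to the angle $t-m/d=\sigma-b$, so
\[
D_x^mf_t\simeq M_{n,1}(-m/d)\,Q_{\bt^n,\bt}.
\]
Let $y\in(t,t+1)$ represent $\sigma_n$, and let $y'\in(\sigma,\sigma+1)$ represent $\eta_n$. Formula \eqref{eq:exchange}, with initial representatives $t,y$ and final representatives $\sigma-b,y'-b$, gives
\[
M_{n,1}(-m/d)=M_{1,n}(y'-b-y).
\]
Apply Lemma~\ref{lem:lift}(1) again, returning $p_n$ to the angle $\eta_n$. The lift takes $p_{n-1}$ from the angle $\sigma_{n-1}=(y+k_{n-1}+b)/d$ to the angle $(y'+k_{n-1})/d=\eta_{n-1}$. This proves the case $j=n-1$ of the following statement:
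\[
D_x^mf_t\simeq h_jQ_j\quad\text{for some move $h_j$ of $\{j,j+1\}$ from $\bt^{j+1}$ to $\bt^j$.}
\]

Suppose that the statement holds for some $j\geq 2$, and let $h_{j-1}$ be the lift of $h_j$ given by Lemma~\ref{lem:lift}(2). It takes $p_{j-1}$ from $\sigma_{j-1}$ to the preimage of $\eta_j$ with address $k_{j-1}$, which is $\eta_{j-1}$. It returns $p_j$ to $\eta_j$, which has address $k_j$. So the statement holds for $j-1$.

If $k_{j-1}\neq k_j$, then $h_{j-1}$ is a one-point move, because the one-point move of $p_j$ from $\eta_j$ to itself is trivial. This happens for some $j$ by hypothesis, and all later lifts are then one-point moves as well. Hence $h_1=\pi_\eta\pi_\sigma^{-1}$, and \eqref{eq:last} finishes the proof.
\end{proof}

The angle $\eta$ is irrational, so it does not yet name a polynomial. The next lemma lets us replace it by a periodic angle, even when marked points collide along the way.

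\begin{lemma}\label{lem:slide}
Let $K$ be an open interval that contains no periodic angle of period less than $n$. Then the maps $f_t$, for admissible $t\in K$, are all equivalent.
\end{lemma}

\begin{proof}
It suffices to compare the two sides of a non-admissible angle $s\in K$. For $\delta>0$ and $1\leq i\leq n$, consider the wedges
\[
U_i=\{re(y): r>0,\ |y-d^{i-1}s|<d^{i-1}\delta\}.
\]
We have $d^{i-1}s\not\equiv s$ for $2\leq i\leq n$. So for small $\delta$ the wedges are convex, $Z$ maps $U_{i-1}$ homeomorphically onto $U_i$, and $U_1$ is disjoint from $U_2,\dots,U_n$. Choose $\sigma\in(s-\delta,s)$ and $\eta\in(s,s+\delta)$ with $1,\sigma,\eta$ rationally independent. We show that $f_\sigma\simeq f_\eta$.

We claim that for $j=n,\dots,1$ we have $f_\sigma\simeq h_jQ_j$, where $h_j$ pushes the single point $p_j$ from $e(\sigma_j)$ to $e(\eta_j)$ along a path in $U_j$. This path may leave the unit disk. For $j=n$, we have $f_\sigma=Q_nh_n\simeq h_nQ_n$, where $h_n=\pi_{\eta_n}\pi_{\sigma_n}^{-1}$ is a one-point move and can be performed in $U_n$.

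Suppose that the claim holds for some $j\geq 2$. The path of $p_j$ misses the closed radius of angle $\sigma$, so $h_j$ commutes with $\pi_\sigma$. Its lift under $Z$ pushes $p_{j-1}$ along a path $\gamma$ in $U_{j-1}$. Therefore
\[
h_jQ_j=Q_{j-1}h_{j-1}\simeq h_{j-1}Q_{j-1},
\]
where $h_{j-1}$ pushes $p_{j-1}$ along $\pi_{\eta_n}(\gamma)$. If $e(\eta_n)\notin U_{j-1}$, we may take the support of $\pi_{\eta_n}$ to miss $\gamma$. If $e(\eta_n)\in U_{j-1}$, then $\pi_{\eta_n}$ maps the convex cone $U_{j-1}$ into itself. In both cases the new path lies in $U_{j-1}$, which proves the claim.

The wedge $U_1$ is simply connected and contains no marked point other than $p_1$. So $h_1$ is the one-point move, and \eqref{eq:last} gives $f_\sigma\simeq f_\eta$.
\end{proof}

\section{Invariant spiders}\label{sec:base}

We now apply Lemma~\ref{lem:reduction} to the rabbit, with one base case for each digit that is not idle. In each case we find an interval $K$ as in Lemma~\ref{lem:slide} that contains both $\eta$ and $\theta_{a,b}$.

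Given a word of integers $w=(w_1,\dots,w_n)$, we choose real representatives for the orbit of any real number $\xi$ by
\[
\xi_1=\xi,\qquad \xi_{i+1}=d\,\xi_i-w_i\quad(1\leq i\leq n).
\]
Each $\xi_i$ is an increasing affine function of $\xi$, so any one of them determines $\xi$. Addresses are given by
\begin{equation}\label{eq:address}
\ad_\sigma(\xi_i)=w_i+\lfloor \xi_{i+1}-\sigma\rfloor .
\end{equation}
Let $\Lambda$ be the inverse of the map $\xi\mapsto\xi_{n+1}$. It is a contraction, with fixed point
\[
\xi^*=\frac{w_1d^{n-1}+\dots+w_{n-1}d+w_n}{d^n-1}.
\]

\p{The digits with $a=0$} In this case the new orbit follows the gaps $G_i$.

\begin{proposition}\label{prop:azero}
Let $1\leq b\leq d-1$ and $m\equiv db\pmod{d^2}$. Then $\theta_{0,b}$ has exact period $n$ and $D_x^mR\simeq P_{\theta_{0,b}}$. Up to an additive constant, the kneading sequence of $\theta_{0,b}$ is given by $\kappa_i=\epsilon_1-\epsilon_i$ for $i\leq n-2$ and $\kappa_{n-1}=-b$.
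\end{proposition}

\begin{proof}
Take $w=(\epsilon_2,\dots,\epsilon_{n-1},\,1-b,\,\epsilon_1-1)$. The angle $d\theta$ has repeating digits $\epsilon_2,\dots,\epsilon_{n-1},0,\epsilon_1$, so $\xi^*\equiv\theta_{0,b}\pmod 1$.

Let $K=\{\xi:\xi_n\in G_n\}$. For $\xi\in K$, Lemma~\ref{lem:gaps} gives $\xi_{n-1}\in G_{n-1}-b/d\subset G_n$, and then
\[
\xi_i\in G_{i+1}\qquad(1\leq i\leq n-1).
\]
Thus $\xi$ lies in $G_2$, while $\xi_2,\dots,\xi_n$ do not, even modulo $1$. So $K$ contains no angle of period less than $n$. If $\xi_{n+1}\in\overline{G_2}$, then $\xi_n\in\overline{G_1}-1/d\subset G_n$. Hence $\Lambda(\overline{G_2})\subset K\subset G_2$. It follows that $\xi^*\in K$, and in particular $\xi^*$ has exact period $n$.

Take an irrational $t\in G_1$. In Lemma~\ref{lem:reduction} we have $\sigma=t$ and, by Lemma~\ref{lem:gaps}(3),
\[
(k_1,\dots,k_{n-1})=(0,\dots,0,-b).
\]
Since $t/d\in G_n$, there is an $\eta\in K$ with $\eta_n=t/d$. It has the required addresses, because $\eta_1,\dots,\eta_{n-2}\in S$ and $\eta_{n-1}\in S-b/d$. By \eqref{eq:perturb}, Lemmas~\ref{lem:reduction} and~\ref{lem:slide}, and Theorem~\ref{thm:spider},
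\[
D_x^mR\simeq D_x^mf_t\simeq f_\eta\simeq f_{\xi^*}\simeq P_{\theta_{0,b}} .
\]

For $i\leq n-2$, the order of the gaps gives
\[
\lfloor\xi^*_{i+1}-\xi^*\rfloor=\big\lfloor\{(i+2)\rho\}-\{2\rho\}\big\rfloor=\epsilon_1-\epsilon_i-\epsilon_{i+1}.
\]
It also gives $\lfloor\xi^*_n-\xi^*\rfloor=-1$. The kneading sequence now follows from \eqref{eq:address}.
\end{proof}

\p{The digits with $a\neq 0$} For the rest of the section, let $a+db$ be a digit that is not idle, with $a\neq 0$, and take
\[
w=(\epsilon_1-a,\,\epsilon_2,\dots,\epsilon_{n-2},\,-b',\,1).
\]
The angle $\theta$ has repeating digits $\epsilon_1,\dots,\epsilon_{n-2},1,0$, so $\xi^*=\theta_{a,b}$. Let
\[
I=(\alpha,\beta)=\{\xi:0<\xi_{n-1}-\xi<1\}.
\]
Then $\alpha_{n-1}=\alpha$ and $\beta_{n-1}=\beta+1$, so $\xi\in I$ if and only if $\alpha<\xi_{n-1}<\beta+1$. The key point is that $I$ is disjoint modulo $1$ from its first $n-3$ images. This is a version of the narrowness condition of Lau--Schleicher \cite{LS}.

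\begin{lemma}\label{lem:narrow}
For all $\xi,\zeta\in I$ and $2\leq i\leq n-2$ we have $0<\xi_i-\zeta<1$.
\end{lemma}

\begin{proof}
Let $E\geq 0$ be the least number such that $-E\leq\xi_i-\zeta\leq 1+E$ for all $\xi,\zeta\in[\alpha,\beta]$ and all $2\leq i\leq n-2$. Fix such $\xi,\zeta,i$, put $N=n-1-i\geq 1$, and let
\[
C_j=\sum_{l=1}^j(\epsilon_{i+l-1}-\epsilon_l)=\big(\lfloor(i+j)\rho\rfloor-\lfloor i\rho\rfloor\big)-\big(\lfloor(1+j)\rho\rfloor-\lfloor\rho\rfloor\big).
\]
Both terms in parentheses on the right lie in $\{\lfloor j\rho\rfloor,\lfloor j\rho\rfloor+1\}$, so $|C_j|\leq 1$. Since $i\rho$ is not an integer,
\[
C_N=\lfloor(n-1)\rho\rfloor-\lfloor i\rho\rfloor-\lfloor(n-i)\rho\rfloor=(q-1)-(q-1)=0 .
\]
Expanding $\xi_i$ and $\zeta$ through $N$ digits and summing by parts gives
\[
\xi_i-\zeta-\frac ad=\sum_{j=1}^{N-1}C_j\,(d^{-j}-d^{-j-1})+d^{-N}(\xi_{n-1}-\zeta_{n-i}).
\]
We have $\xi_{n-1}\in[\alpha,\beta+1]$. Since $2\leq n-i\leq n-2$, the definition of $E$ gives $\zeta_{n-i}\in[\beta-E,\alpha+1+E]$. So $|\xi_{n-1}-\zeta_{n-i}|\leq 1+E$, and
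\[
\Big|\xi_i-\zeta-\frac ad\Big|\leq\Big(\frac1d-d^{-N}\Big)+d^{-N}(1+E)\leq\frac{1+E}{d}.
\]
As $1\leq a\leq d-1$, we obtain $-E/d\leq\xi_i-\zeta\leq 1+E/d$. By minimality $E\leq E/d$, so $E=0$. The inequalities are strict for $\zeta\in I$ because $I$ is open.
\end{proof}

\begin{proposition}\label{prop:anonzero}
Let $m\equiv a+db\pmod{d^2}$. Then $\theta_{a,b}$ has exact period $n$ and $D_x^mR\simeq P_{\theta_{a,b}}$. The kneading sequence of $\theta_{a,b}$ is $(\epsilon_1-a,\epsilon_2,\dots,\epsilon_{n-2},-b)$.
\end{proposition}

\begin{proof}
Let
\[
K=\{\xi:0<\xi_i-\xi<1\text{ for }2\leq i\leq n\}.
\]
This is an open subinterval of $I$ that contains no angle of period less than $n$. By Lemma~\ref{lem:narrow}, every point of $I$ satisfies these inequalities for $2\leq i\leq n-1$. We claim that for every $\sigma\in I$, the point $\eta=\Lambda(\sigma)$ satisfies
\begin{equation}\label{eq:claim}
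\eta\in K\qquad\text{and}\qquad 0<\eta_i-\sigma<1\quad(2\leq i\leq n).
\end{equation}

We begin with $i=n$. Since $1\leq 1-w_1\leq d$, we have
\[
d(\eta_n-\sigma)=1-w_1-(\sigma_2-\sigma)\in(0,d).
\]
In particular $|\eta_n-\sigma_2|<1$. For $i=n-1$, we must show that
\[
d(\eta_{n-1}-\sigma)=(a-b'-\epsilon_1)+(\eta_n-\sigma_2)
\]
lies in $(0,d)$. There are two cases.
\begin{enumerate}
\item Suppose that $n=3$. Then $\epsilon_1=0$, and $1\leq a-b'\leq d-1$ because $a\neq b$. This suffices.
\item Suppose that $n\geq 4$. Then $d(\eta_n-\sigma_2)=1-\epsilon_2-(\sigma_3-\sigma)$ is positive if $\epsilon_2=0$ and negative if $\epsilon_2=1$. Thus $\eta_n-\sigma_2+\epsilon_2\in(0,1)$. Since $\epsilon_1+\epsilon_2=\lfloor3\rho\rfloor$, the definition of $b'$ says that $0\leq a-b'-\epsilon_1-\epsilon_2\leq d-1$. Adding these two bounds gives the result.
\end{enumerate}
It follows that $\alpha<\eta_{n-1}<\beta+1$, so $\eta\in I$. Lemma~\ref{lem:narrow} now gives $0<\eta_i-\sigma<1$ for $2\leq i\leq n-2$. Finally,
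\[
d(\eta_n-\eta)=1-w_1-(\eta_2-\sigma)\in(0,d),
\]
so $\eta\in K$. This proves \eqref{eq:claim}.

Since $\Lambda(I)\subset I$, we have $\xi^*\in[\alpha,\beta]$. The affine function $\sigma\mapsto\Lambda(\sigma)_{n-1}-\sigma$ is strictly decreasing and takes values in $(0,1)$ on $I$. So it is positive at $\alpha$ and less than $1$ at $\beta$, and neither endpoint is fixed by $\Lambda$. Thus $\xi^*\in I$, and $\xi^*=\Lambda(\xi^*)\in K$. In particular $\xi^*$ has exact period $n$, and its kneading sequence is $(w_1,\dots,w_{n-1})$ by \eqref{eq:address}.

Now take an irrational $t\in G_1$ and let $\sigma=t-a/d$. By Lemma~\ref{lem:gaps} we have $\sigma\in G_n$, and $\sigma_i\in G_i\subset S\subset(\sigma,\sigma+1)$ for $2\leq i\leq n-1$. So $\sigma\in I$, and in Lemma~\ref{lem:reduction} we have $k_i=w_i$ for $i\leq n-2$. Lemma~\ref{lem:gaps}(3) gives $k_{n-1}=-b=w_{n-1}$ in $\Z/d\Z$. By \eqref{eq:address} and \eqref{eq:claim}, the angle $\eta=\Lambda(\sigma)$ has these addresses. They are not all equal, since $k_{n-2}-k_1=a$ if $n\geq 4$ and $k_2-k_1=a-b$ if $n=3$. Both $\eta$ and $\xi^*$ lie in $K$, so as before
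\[
D_x^mR\simeq D_x^mf_t\simeq f_\eta\simeq f_{\xi^*}\simeq P_{\theta_{a,b}} .\qedhere
\]
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An idle digit at the right end of $m$ can be deleted without changing the class of $D_x^mR$. For the digit $0$ this is Lemma~\ref{lem:zero}. The other idle digits occur only for $\rho=1/3$, where \cite[Lemma 3.2]{MW} gives $D_x^{d^2k+(d+1)a}R\simeq D_x^kR$ for $k\in\Z$ and $0\leq a\leq d-1$.

Suppose that $m$ has a digit that is not idle, and let $a+db$ be the right-most one. After deleting the digits to its right, we may assume that $m\equiv a+db\pmod{d^2}$. Propositions~\ref{prop:azero} and~\ref{prop:anonzero} then give the result.

Suppose that every digit is idle. If $m\geq 0$, deleting digits reduces $m$ to $0$. If $m<0$, then $n=3$ and deleting digits reduces $m$ to $-1$. In that case $D_x^{-1}R\simeq\overline R$ by \cite[Lemma 4.2]{MW}.
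\end{proof}

When $n=3$, both propositions give $\kappa_2-\kappa_1=a-b$. By Theorem~\ref{thm:spider}(2), $P_{\theta_{a,b}}$ is then the airplane that \cite{MW} calls $A_{d,i}$, with $i\equiv a-b\pmod d$. This agrees with the answer given there.

\begin{proof}[Proof of Corollary~\ref{cor:count}]
Recall that $\epsilon_{n-2}=\epsilon_1$. By Propositions~\ref{prop:azero} and~\ref{prop:anonzero}, the kneading sequence of $\theta_{a,b}$ satisfies
\[
\kappa_{n-2}-\kappa_1=a,\qquad
\kappa_{n-2}-\kappa_{n-1}=\begin{cases}b&\text{if }a=0,\\ b+\epsilon_1&\text{if }a\neq0.\end{cases}
\]
For $R$, both differences vanish. They are invariants by Theorem~\ref{thm:spider}(2), so $R$ and the $d^2-1$ polynomials $P_{\theta_{a,b}}$ are pairwise inequivalent. The integers with a given right-most non-zero digit have density $\sum_{j\geq1}d^{-2j}=1/(d^2-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auto}]
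Choose an orientation-preserving homeomorphism $\phi$ that takes the post-critical points to an arrangement $\bt$ and takes $c$ to the curve surrounding a chord. The map $\pi_{t_1}^{-1}\phi f$ is branched only over $0$, so it is $Z$ preceded by a homeomorphism. Hence $\phi f=Q\psi$ for an exact $Q=Q_{\bu,\bt}$ and a homeomorphism $\psi$. Then
\[
D_c^mf\simeq(\psi\phi^{-1})\,D^mQ,
\]
where $D$ is a chord twist. Half twists of neighboring points generate the braid group, so $\psi\phi^{-1}$ is a composition of some number $N$ of one-point moves.

Let $\mathcal F$ be the set of all functions of the form
\[
m\mapsto[\,h\,D^m g\,Q_{\bu,\bt}\,],
\]
where the brackets denote the equivalence class. Here $Q_{\bu,\bt}$ is any exact map, $g$ is a move of a pair $X$ starting at $\bt$, $D$ is the chord twist of that pair, and $h$ is a composition of $N$ one-point moves ending at $\bu$. We also include in $\mathcal F$ the constant functions, one for each of the finitely many classes of degree $d$ and period $n$. The function in the theorem belongs to $\mathcal F$.

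Up to sliding the marked points along the circle, $Q_{\bu,\bt}$ is determined by the cyclic order of $\bt$ and the positions of the $u_i$ among the sectors. Likewise, a one-point move is determined by its index and two cyclic orders, and $g$ is determined by $X$ and two cyclic orders up to a power of $D$. So there are finitely many functions $F_1,\dots,F_L\in\mathcal F$ such that every element of $\mathcal F$ is a translate $m\mapsto F_i(m+s)$ of one of them.

We claim that if $F\in\mathcal F$ and $r\in\Z$, then $k\mapsto F(dk+r)$ belongs to $\mathcal F$. Lift $g$, $D^m$ and the moves of $h$ in turn by Lemma~\ref{lem:lift}, always choosing the lift so that the new branched cover is exact. One-point moves lift to one-point moves, so $N$ does not grow. If $1\in X$, we first absorb $D^r$ into $g$. Then $D^{dk}$ lifts to the $k$th power of a chord twist, and the claim follows. If $1\notin X$, then either $F$ is constant or $F$ has an expression of the same form with the pair $X-1$. After fewer than $n$ such steps, $F$ is seen to be constant or the pair contains $1$. This proves the claim.

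Thus there is a constant $B$ such that, for every $i$ and every $0\leq r<d$, we have an identity $F_i(dk+r)=F_j(k+s)$ with $|s|\leq B$. Consider the finite set of functions
\[
m\mapsto F_i(m+s),\qquad 1\leq i\leq L,\quad |s|\leq 2B+2 .
\]
For such $s$ we have $|\lfloor(r+s)/d\rfloor|\leq B+2$. So this set is closed under the $d$ operations that replace $F$ by $k\mapsto F(dk+r)$. After enlarging $B$, it contains the function in the theorem. As in the standard characterization of automatic sequences \cite[Chapter 6]{AS}, take these functions as the states of an automaton and the $d$ operations as its transitions. If the automaton is in state $F$ when it reaches the repeating tail of $m$, then the class of $D_c^mf$ is $F(0)$ for $m\geq 0$ and $F(-1)$ for $m<0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} J.-P. Allouche and J. Shallit, \emph{Automatic Sequences}, Cambridge University Press, 2003.

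\bibitem{BD} L. Bartholdi and D. Dudko, Algorithmic aspects of branched coverings II/V: sphere bisets and decidability of Thurston equivalence, \emph{Invent. Math.} 223 (2021), 895--994.

\bibitem{BN} L. Bartholdi and V. Nekrashevych, Thurston equivalence of topological polynomials, \emph{Acta Math.} 197 (2006), 1--51.

\bibitem{BLMW} J. Belk, J. Lanier, D. Margalit and R. R. Winarski, Recognizing topological polynomials by lifting trees, \emph{Duke Math. J.} 171 (2022); arXiv:1906.07680.

\bibitem{BKS} H. Bruin, A. Kaffl and D. Schleicher, \emph{Symbolic Dynamics of Quadratic Polynomials}, manuscript.

\bibitem{BS} S. Bullett and P. Sentenac, Ordered orbits of the shift, square roots, and the devil's staircase, \emph{Math. Proc. Cambridge Philos. Soc.} 115 (1994), 451--481.

\bibitem{DH} A. Douady and J. H. Hubbard, A proof of Thurston's topological characterization of rational functions, \emph{Acta Math.} 171 (1993), 263--297.

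\bibitem{EMS} D. Eberlein, S. Mukherjee and D. Schleicher, Rational parameter rays of the Multibrot sets, in \emph{Dynamical Systems, Number Theory and Applications}, World Scientific, 2016.

\bibitem{G} L. R. Goldberg, Fixed points of polynomial maps I: rotation subsets of the circles, \emph{Ann. Sci. \'Ecole Norm. Sup.} 25 (1992), 679--685.

\bibitem{HP} M. Hlushchanka and N. Prochorov, Critically fixed Thurston maps: classification, recognition, and twisting, arXiv:2212.14759.

\bibitem{H} J. H. Hubbard, \emph{Teichm\"uller Theory and Applications to Geometry, Topology, and Dynamics}, Vol. 2, Matrix Editions, 2016.

\bibitem{HS} J. H. Hubbard and D. Schleicher, The spider algorithm, in \emph{Complex Dynamical Systems}, Proc. Sympos. Appl. Math. 49, Amer. Math. Soc., 1994, 155--180.

\bibitem{J} W. Jung, The Thurston Algorithm for quadratic matings, arXiv:1706.04177.

\bibitem{LW} J. Lanier and R. R. Winarski, Twisting cubic rabbits, \emph{Groups Geom. Dyn.} (2024), doi:10.4171/GGD/794; arXiv:2209.06154.

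\bibitem{LS} E. Lau and D. Schleicher, Internal addresses in the Mandelbrot set and irreducibility of polynomials, Stony Brook IMS preprint 1994/19.

\bibitem{M} M. Mukundan, Dynamical approximation of postsingularly finite exponentials, arXiv:2305.18245.

\bibitem{MW} M. Mukundan and R. R. Winarski, A solution to the degree-$d$ twisted rabbit problem, arXiv:2209.06099.

\bibitem{N} V. Nekrashevych, Combinatorics of polynomial iterations, in \emph{Complex Dynamics: Families and Friends}, A K Peters, 2009, 169--214.

\bibitem{P1} A. Poirier, On postcritically finite polynomials, part one: critical portraits, arXiv:math/9305207.

\bibitem{P2} A. Poirier, Hubbard trees, \emph{Fund. Math.} 208 (2010), 193--248.

\end{thebibliography}

\end{document}
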